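\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ir}{\mathrm{ir}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Lap}{Lap}

\title{Critical knots of O'Hara's energies\\ with a crossing-free projection are round}
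\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a critical point of one of O'Hara's knot energies $E^{\alpha,p}$, $2<\alpha p<2p+1$, is a round circle as soon as one of its parallel or central projections is a regular Jordan curve. In particular, there are no other planar critical points. No regularity beyond that of the energy space is assumed, and the degenerate range $p>1$ is included. It follows that the $L^2$-gradient flow of $E^{\alpha,1}$ takes every embedded planar curve to a circle. For all parameters we construct a global inextensible $L^2$-flow with the same property. We also show that round circles are the only local minimisers if the ambient dimension is large.
\end{abstract}

\section{Introduction}\label{sec:1}

Gradient flows of self-repulsive energies are meant to untangle curves. Whether they do so depends on two things: the flow has to exist for all times, and there must be no unwanted critical point at which it can come to rest. This paper is about the second issue. We consider J.~O'Hara's energies \cite{OH92}
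\begin{equation}\label{eq:ohara}
E(\g):=E^{\alpha,p}(\g):=\iint_{(\R/\Z)^2}\Big(\frac1{|\g(x)-\g(y)|^\alpha}-\frac1{d_\g(x,y)^\alpha}\Big)^p|\g'(x)||\g'(y)|\dd x\dd y
\end{equation}
of closed curves $\g:\R/\Z\to\R^n$, $n\ge2$, with intrinsic distance $d_\g$. Throughout,
\[
p\ge1,\qquad 2<\alpha p<2p+1,\qquad s:=\frac{\alpha p-1}{2p},\qquad \varrho:=2p .
\]
The energy space is $\cB:=W^{1+s,\varrho}(\R/\Z,\R^n)$ \cite{Bl12}, and $\cB_\ir$ denotes its open subset of injective regular curves.

Much is known about existence. For $p=1$, S.~Blatt \cite{Bl18} proved that the $L^2$-flow of $E$ plus a multiple of length exists globally and converges to some critical point. For $p>1$ the Euler--Lagrange operator degenerates. Matt, Steenebr\"ugge and von der Mosel \cite{MSM} showed that $E$ is nevertheless of class $C^1$ on $\cB_\ir$, and they constructed global gradient flows in Banach spaces slightly smaller than $\cB$. They left the behaviour as $t\to\infty$ open \cite[Remark~1.3]{MSM}. Hilbert gradient flows of related energies subconverge or converge to critical points by \cite{FSSM,DF}.

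These results do not say which curve is reached. Freedman, He and Wang \cite{FHW} raised the question of non-round critical unknots for the M\"obius energy $E^{2,1}$. For that energy, which is invariant under inversions, Blatt \cite{Bl20} showed that planar curves flow to circles. For the energies \eqref{eq:ohara}, Abrams, Cantarella, Fu, Ghomi and Howard \cite{ACFGH} identified the round circle as the unique \emph{global minimiser} of given length; see \cite{DD} for tangent-point energies. Critical points, on the other hand, need not be unique within a knot class \cite{GM}. We are not aware of any classification of the critical points of \eqref{eq:ohara}, not even of the convex planar ones for $p=1$.

We use a weak notion of criticality. A curve $\g\in\cB_\ir$ is a \emph{critical knot} if
\begin{equation}\label{eq:critical}
DE[\g]\eta=0\quad\text{for all $\eta\in\cB$ with $\langle\g',\eta'\rangle\equiv0$.}
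\end{equation}
Such variations preserve the speed to first order. So \eqref{eq:critical} holds for critical points under a length or arc length constraint, for critical points of $E$ plus a multiple of length, and for critical points of the total energy in \cite{MSM}. A \emph{projection} of $\g$ is a planar curve
\begin{equation}\label{eq:projection}
P=\Big(\frac{a_1\circ\g}{a_0\circ\g},\frac{a_2\circ\g}{a_0\circ\g}\Big),\qquad a_0,a_1,a_2:\R^n\to\R\text{ affine},\quad a_0\circ\g>0 .
\end{equation}
In $\R^3$ this includes all parallel projections and all central projections from points outside the convex hull of $\g$. We call $P$ \emph{crossing-free} if it is injective and regular. Our main result is the following.

\begin{theorem}[Rigidity]\label{thm:main}
A critical knot of $E^{\alpha,p}$ in $\R^n$ that has a crossing-free projection is a round circle. In particular, round circles are the only planar critical knots.
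\end{theorem}

The theorem determines the long-time behaviour of several flows. One of them is constructed here. Let $\cK:=\{\g\in\cB_\ir:|\g'|\equiv1\}$. A \emph{weak solution of the inextensible $L^2$-flow} is a map $u\in C^0([0,\infty),L^2)$ with values in $\cK$ such that $\sup_tE(u(t))<\infty$, $\partial_tu\in L^2((0,\infty)\times\R/\Z)$, and for almost every $t$
\begin{equation}\label{eq:flow}
\int_{\R/\Z}\langle\partial_tu(t),\eta\rangle\dd x+DE[u(t)]\eta=0\quad\text{for all $\eta\in\cB$ with $\langle u(t)',\eta'\rangle\equiv0$.}
\end{equation}

\begin{theorem}[Planar curves flow to circles]\label{thm:flows}\leavevmode
\begin{enumerate}
\item[\rm(i)] Let $p=1$ and $\lambda>0$. For every smooth embedded planar initial curve, the $L^2$-gradient flow of $E+\lambda\,\mathrm{Length}$ converges smoothly, after reparametrisation, to a round circle.
\item[\rm(ii)] For all $\alpha,p,n$ and every $\g_0\in\cK$ there is a weak solution of \eqref{eq:flow} with $u(0)=\g_0$ and $E(u(t))\le E(\g_0)$. Every weak solution is continuous and precompact in $C^1$, and all its limit points as $t\to\infty$ are critical knots. If $n=2$, there is a round circle $c_\infty$ with
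\[
\lim_{t\to\infty}\ \min_{\vartheta\in\R/\Z}\|u(t)-c_\infty(\cdot+\vartheta)\|_{C^1}=0 .
\]
\item[\rm(iii)] Let $u$ be a Banach gradient flow as in \cite[Theorem~1.1(i)]{MSM}. Then there are times $t_j\to\infty$ such that translates of $u(t_j)$ converge in $C^1$ to a critical knot. If $n=2$, this limit is a round circle.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} also yields an energy gap above the circle that does not depend on the dimension. Combined with a second variation estimate, it excludes non-round local minimisers in high dimensions.

\begin{theorem}[High dimensions]\label{thm:high}
There is $n_0=n_0(\alpha,p)$ such that for $n\ge n_0$ every local minimiser of $E^{\alpha,p}$ among the curves of fixed length in $\cB_\ir$ is a round circle.
\end{theorem}

\begin{remark}
1.\, Some hypothesis is needed in Theorem~\ref{thm:main}, since every tame knot class in $\R^3$ contains a minimiser \cite{OH94}. The hypothesis holds for each curve on a strictly convex $C^1$-surface in $\R^3$: project from a point of the surface that is not on the curve. So, for instance, no non-round critical knot lies on a two-sphere.

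2.\, The proof treats a critical knot as a tensegrity, with the curve as a cable and every chord as a strut. Its two steps have discrete models. Convexity of the projection is obtained with the Maxwell--Cremona lifting, as in the solution of the carpenter's rule problem by Connelly, Demaine and Rote \cite{CDR}. That result was applied to repulsive energies of polygons in \cite{CDIO}, and Pardon \cite{Pa} extended the lifting argument to curves whose struts form a finite measure. The second step is a continuous version of Connelly's theorem that the stress matrix of a convex polygon with interior struts is positive semidefinite \cite{Co}.

These results do not apply here. Our struts have infinite mass near the diagonal, which makes the tension in the cable infinite, and the curve may have no curvature. We therefore use the balance of moments instead of forces, and only at finitely many well chosen points. For the second step we write down an explicit test field.

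3.\, We do not decide what happens for unknots in $\R^3$ all of whose projections have crossings, and we do not compute $n_0$. We claim neither uniqueness in Theorem~\ref{thm:flows}(ii) nor full convergence in (iii). The method needs an energy that decreases when chords get longer, so it does not cover the tangent-point energies and integral Menger curvatures of \cite{MSM}.
\end{remark}

Section~\ref{sec:2} expresses the energy through the unit tangent and attaches a bilinear form to each critical knot. Section~\ref{sec:3} contains the core of the paper, an abstract positivity theorem for such forms. Theorems~\ref{thm:main} and~\ref{thm:high} are proved in Section~\ref{sec:4}, and Theorem~\ref{thm:flows} in Section~\ref{sec:5}. The facts about function spaces that we use are collected in the appendix.

\section{Preliminaries}\label{sec:2}

\subsection{The energy in terms of the unit tangent}

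Set $\cA:=W^{s,\varrho}(\R/\Z)$ and $\cX:=W^{1+s,\varrho}(\R/\Z)$, so that $\cB=\cX^n$. Note that $1+s\varrho=\alpha p>2$. By Lemma~\ref{lem:A}(i), condition \eqref{eq:critical} is invariant under scaling and under reparametrisation by arc length. So it suffices to study critical knots in $\cK$.

Let $\cI$ be the set of arcs $I=[x,y]\subset\R/\Z$ of length $d:=y-x\in(0,\frac12)$. We give $\cI$ the measure $2\dd x\dd y$, which we omit from the notation. We write $\Delta f:=f(y)-f(x)$, we write $f_I$ for the mean of $f$ over $I$, and $\osc_If$ for the diameter of $f(I)$. For $\g\in\cK$ with unit tangent $\tau:=\g'$ put
\[
v=v_\g(I):=1-\frac{|\Delta\g|^2}{d^2}=\big(|\tau-\tau_I|^2\big)_I\in[0,1).
\]
Then
\[
E(\g)=\int_\cI d^{-\alpha p}\,\Phi(v_\g),\qquad \Phi(v):=\big((1-v)^{-\alpha/2}-1\big)^p .
\]
The function $\Phi$ is convex and increasing, and $\Phi(v)\ge(\alpha v/2)^p$. Define the \emph{weight}
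\[
w_\g(I):=d^{-\alpha p-2}\,\Phi'(v_\g(I))\ge0 .
\]
It is positive unless $\g(I)$ is a straight segment. By \cite[Theorem~5.1]{MSM} and the formula for the differential in its proof (see \cite{BR} for $p=1$),
\begin{equation}\label{eq:firstvar}
DE[\g]\eta=-2\int_\cI w_\g\,\langle\Delta\g,\Delta\eta\rangle\qquad\text{if }\langle\tau,\eta'\rangle\equiv0 .
\end{equation}
Since $\g$ is bi-Lipschitz, $v_\g$ stays away from $1$, and hence
\begin{equation}\label{eq:wbound}
w_\g\le C\,d^{-\alpha p-2}(\osc_I\tau)^{2p-2}.
\end{equation}
H\"older's inequality and Lemma~\ref{lem:A}(ii) now show that $w=w_\g$ satisfies
\begin{equation}\label{eq:W}
\int_\cI w\,d^2\,\osc_If\,\osc_Ig\le C\|f\|_\cA\|g\|_\cA\qquad\text{for all }f,g\in\cA .
\end{equation}

Let $c:\R/\Z\to\R^2$ be a round circle of unit speed. Then $v_c=1-(\sin(\pi d)/\pi d)^2$, so $v_c\le Cd^2$ and $v_c<\frac35$. We set
\[
S(\g):=\int_\cI d^{-\alpha p}\,\Phi'(v_\g)\,(v_\g-v_c)=\int_\cI w_\g\big(|\Delta c|^2-|\Delta\g|^2\big).
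\]
The next lemma is essentially contained in \cite{Bl12} and \cite{ACFGH}. We include the proof because we need constants that are independent of $n$.

\begin{lemma}\label{lem:basic}
There are $C,\kappa>0$, depending only on $\alpha$ and $p$, such that every $\g\in\cK$ satisfies
\begin{equation}\label{eq:basic}
\int_\cI d^{-\alpha p}|\Delta\tau|^\varrho\le C\,E(\g),\qquad
\kappa\sum_{|k|\ge2}|\hat\tau_k|^2\le E(\g)-E(c)\le S(\g),
\end{equation}
where $\hat\tau_k$ are the Fourier coefficients of $\tau$. In particular, $E(\g)\le E(c)$ only if $\g$ is a round circle.
\end{lemma}

\begin{proof}
With $I_j:=[x,x+2^{-j}d]$ we have $|\tau(x)-\tau_I|\le\sqrt2\sum_{j\ge0}v(I_j)^{1/2}$. In $L^\varrho(\cI,d^{-\alpha p})$ the $j$-th summand has norm at most $2^{-js}\|v^{1/2}\|$. The same holds at $y$, and $v^p\le C\Phi(v)$. This proves the first estimate.

Convexity of $\Phi$ gives
\[
\int_\cI d^{-\alpha p}\Phi'(v_c)(v_\g-v_c)\le E(\g)-E(c)\le S(\g).
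\]
For fixed $d$, Parseval's identity shows
\[
\int_0^1(v_\g-v_c)\dd x=\sum_{k\ne0}|\hat\tau_k|^2\,\frac{\sin^2(\pi d)-k^{-2}\sin^2(\pi kd)}{\pi^2d^2}.
\]
Each fraction is non-negative, and it is at least $\pi^{-2}$ if $|k|\ge2$ and $d\ge\frac14$. This proves the second estimate. A closed unit speed curve with only first harmonics is a round circle.
\end{proof}

\subsection{Stress forms}

\begin{definition}
Let $w\ge0$ be a measurable function on $\cI$ satisfying \eqref{eq:W}. A bounded symmetric bilinear form $Q$ on $\cX$ is a \emph{stress form with weight $w$} if, for all finite families $f_k,g_k\in\cX$,
\begin{equation}\label{eq:S}
\sum_kf_k'g_k'\equiv0\qquad\Longrightarrow\qquad\sum_kQ(f_k,g_k)=-\int_\cI w\sum_k\Delta f_k\,\Delta g_k .
\end{equation}
Its \emph{kernel} is $\ker Q:=\{f\in\cX:Q(f,\cdot)=0\}$.
\end{definition}

The integral in \eqref{eq:S} converges absolutely by \eqref{eq:W}, because
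\begin{equation}\label{eq:cov}
\Big|\,d\int_If'g'\dd t-\Delta f\,\Delta g\,\Big|\le d^2\osc_If'\,\osc_Ig' .
\end{equation}
Constants always belong to the kernel. Formally, $Q(f,f)=\int Tf'^2-\int_\cI w(\Delta f)^2$ with a tension $T$. Both terms are infinite in general, and \eqref{eq:S} records what remains meaningful.

\begin{lemma}\label{lem:stress}
If $\g\in\cK$ is a critical knot, then there is a stress form with weight $w_\g$ whose kernel contains the coordinate functions of $\g$.
\end{lemma}

\begin{proof}
By \eqref{eq:W} and \eqref{eq:cov}, the form
\[
A(f,g):=\int_\cI w_\g\Big(d\int_If'g'\dd t-\Delta f\,\Delta g\Big)
\]
is bounded on $\cX$. By \eqref{eq:firstvar}, the functional $\eta\mapsto\sum_iA(\g_i,\eta_i)$ vanishes on the kernel of the map $\cB\to\cA$, $\eta\mapsto\langle\tau,\eta'\rangle$.

This map has a bounded right inverse. Indeed, $\tau$ is continuous and not constant, so the matrix $\int(\mathrm{Id}-\tau\otimes\tau)\dd t$ is positive definite. Given $g\in\cA$, there is thus a unique $b\in\R^n$ for which $\eta':=g\tau+b-\langle b,\tau\rangle\tau$ has mean zero.

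Hence $\sum_iA(\g_i,\eta_i)=\lambda(\langle\tau,\eta'\rangle)$ for some $\lambda\in\cA^*$ and all $\eta\in\cB$. The form $Q(f,g):=A(f,g)-\lambda(f'g')$ has the required properties.
\end{proof}

The projective invariance of equilibrium stresses, which is classical for finite frameworks \cite{RW}, takes the following form.

\begin{lemma}\label{lem:projective}
Let $Q$ be a stress form with weight $w$, and let $h\in\ker Q$ be positive. Then $Q_h(f,g):=Q(hf,hg)$ is a stress form with weight $h(x)h(y)w$, and $f/h\in\ker Q_h$ for all $f\in\ker Q$.
\end{lemma}

\begin{proof}
For $f,g\in\cX$ one has
\[
(hf)'(hg)'-h'(hfg)'=h^2f'g',\qquad
\Delta(hf)\Delta(hg)-\Delta h\,\Delta(hfg)=h(x)h(y)\,\Delta f\,\Delta g .
\]
If $\sum f_k'g_k'\equiv0$, apply \eqref{eq:S} to the pairs $(hf_k,hg_k)$ and $(h,-hf_kg_k)$, and use $Q(h,\cdot)=0$. The statement about the kernel is immediate.
\end{proof}

\section{Stress forms with a Jordan curve in their kernel}\label{sec:3}

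\begin{theorem}\label{thm:abstract}
Let $Q$ be a stress form with weight $w$. Let $P\in\cX^2$ be an injective regular planar curve whose coordinate functions lie in $\ker Q$. Assume that $w(I)>0$ whenever $P(I)$ is not a straight segment. Then $P$ bounds a convex domain, and $Q(f,f)\ge0$ for all $f\in\cX$.
\end{theorem}

The two assertions are Propositions~\ref{prop:convex} and~\ref{prop:positive} below. In this section constants may depend on $P$ and $w$. Since $d\le C\osc_Ic$, estimate \eqref{eq:W} remains true if an oscillation is replaced by $d$ and the corresponding norm by $1$. In particular, $w$ is integrable on $\{d\ge d_0\}$ for each $d_0>0$.

\subsection{The balance of moments}

Write $[a,b]:=\det(a,b)$ for $a,b\in\R^2$. To an arc $I=[x,y]$ we attach the affine function
\[
T_I(z):=[P(x)-z,\,P(y)-z]=[P(x)-z,\,\Delta P],\qquad z\in\R^2 .
\]
It vanishes on the chord from $P(x)$ to $P(y)$ and is positive to the left of it. For $t\in I$ we have
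\begin{equation}\label{eq:Tbound}
|[P'(t),\Delta P]|\le Cd\osc_IP',\qquad |T_I(P(t))|\le Cd^2\osc_IP' .
\end{equation}
The \emph{moment} at $t\in\R/\Z$ is
\[
M(t):=\int_{\{I\in\cI:\,t\in I\}}w(I)\,T_I(P(t)).
\]
This integral need not converge for every $t$.

\begin{lemma}\label{lem:balanced}
There is an affine function $\ell:\R^2\to\R$ with the following property. Call $t$ \emph{balanced} if $M(t)$ converges absolutely and $M(t)+\ell(P(t))=0$. Let $A$ be a closed arc or all of $\R/\Z$. Then for almost every unit vector $\nu$, the function $\langle\nu,P\rangle$ attains its maximum over $A$ at exactly one point, and this point is balanced unless it is an endpoint of $A$.
\end{lemma}

\begin{proof}
For $\omega\in\cA$ put
\[
\Lambda(\omega):=\int_\cI w\int_I\omega\,[P',\Delta P]\dd t .
\]
In the inner integral we may replace $\omega$ by $\omega-\omega_I$. So $\Lambda$ is well defined by \eqref{eq:Tbound} and \eqref{eq:W}. If $\int\omega P'\dd t=0$, let $\eta\in\cX^2$ be a primitive of $\omega JP'$, where $J$ is the rotation by $\pi/2$. Then $\langle P',\eta'\rangle\equiv0$, and \eqref{eq:S} gives $\Lambda(\omega)=-\sum_iQ(P_i,\eta_i)=0$. Consequently there is $a\in\R^2$ with
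\begin{equation}\label{eq:Lambda}
\Lambda(\omega)=\int_{\R/\Z}\omega\,\langle a,P'\rangle\dd t\qquad\text{for all }\omega\in\cA .
\end{equation}

Call a finite signed measure $\mu$ on $\R/\Z$ \emph{admissible} if $|\mu|(I)\le C_\mu(\osc_IP'+d)$ for all $I\in\cI$. By \eqref{eq:Tbound}, \eqref{eq:W} and Tonelli's theorem, $M$ then converges absolutely $|\mu|$-almost everywhere and is $|\mu|$-integrable. If $\mu$ has total mass zero, its primitive $\omega$ is continuous and lies in $\cA$ by Lemma~\ref{lem:A}(ii). The function $T_I\circ P$ has derivative $-[P',\Delta P]$ and vanishes at both ends of $I$. Integrating by parts on both sides of \eqref{eq:Lambda} and using Fubini's theorem, we obtain
\[
\int\big(M+\langle a,P\rangle\big)\dd\mu=0 .
\]
Lebesgue measure is admissible. Choose $b\in\R$ such that $M+\ell\circ P$ has mean zero for $\ell(z):=\langle a,z\rangle+b$. Then $\int(M+\ell\circ P)\dd\mu=0$ for every admissible $\mu$, whatever its mass. Multiplication by bounded Borel functions preserves admissibility. Hence $|\mu|$-almost every point is balanced.

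The support function of $P(A)$ is differentiable at almost every $\nu$, and there the maximiser $t(\nu)$ is unique. It depends continuously on $\nu$ within the Borel set of uniqueness. Let $\mu$ be the image under $\nu\mapsto t(\nu)$ of arc length on the set of those $\nu$ for which $t(\nu)$ is unique and not an endpoint of $A$. Such a $\nu$ is normal to $P'(t(\nu))$. Thus $\mu(I)\le C\osc_IP'$, so $\mu$ is admissible, and the claim follows.
\end{proof}

We now cut the curve at balanced points, using the subdivision rule of Douglas and Peucker \cite{DP}.

\begin{lemma}\label{lem:hinges}
For every sufficiently small $\eps>0$ there are balanced points $t_1,\dots,t_N$, called \emph{hinges}, which divide $\R/\Z$ into arcs $A_k=[t_k,t_{k+1}]$, with indices modulo $N$, such that the convex hulls $K_k$ of $P(A_k)$ have the following properties.
\begin{enumerate}
\item[\rm(a)] $K_{k-1}\cup K_k$ lies in a closed half-plane whose boundary passes through $P(t_k)$.
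\item[\rm(b)] $K_k$ lies within distance $C\eps$ of $P(A_k)$.
\item[\rm(c)] $K_{k-1}\cap K_k=\{P(t_k)\}$, and non-consecutive hulls are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the two points where a generic linear function of $P$ is maximal and minimal. They are balanced by Lemma~\ref{lem:balanced}, and (a) holds.

Suppose that the unit tangent oscillates by more than $\eps$ on one of the present arcs $A$, and let $L$ be the line through the endpoints of $P(A)$. Since $A$ is connected, the unit tangent has a component of modulus at least $\eps/4$ normal to $L$ somewhere on $A$. By uniform continuity of $P'$, some point of $P(A)$ has distance at least $\delta$ from $L$, where $\delta>0$ depends only on $\eps$ and $P$. Apply Lemma~\ref{lem:balanced} with a generic $\nu$ close to the normal of $L$ that points to this side. We get a balanced point $t\in A$ that maximises $\langle\nu,P\rangle$ over $A$, with a value exceeding those at the endpoints by at least $\delta/2$. Add $t$ to the hinges. Then (a) holds at $t$ and persists at the old hinges. Both new arcs have length at least $\delta/(2\|P'\|_\infty)$, so the process stops.

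Now the unit tangent oscillates by at most $\eps$ on each $A_k$. So $P(A_k)$ is a graph of slope at most $C\eps$ over its chord, which gives (b).

If $K_j$ meets $K_k$ for some $j\ne k$, then by (b) and the bi-Lipschitz property of $P$, the arcs $A_j$ and $A_k$ are joined by an arc of length at most $C\eps$. For small $\eps$ the unit tangent oscillates by less than $1$ on the union of these three arcs. This union is therefore a proper arc on which some linear function of $P$ is strictly increasing. That function separates $K_j$ from $K_k$, except for the image of a common endpoint of $A_j$ and $A_k$. This proves (c).
\end{proof}

\subsection{Convexity}

\begin{proposition}\label{prop:convex}
Under the assumptions of Theorem~\ref{thm:abstract}, $P$ bounds a convex domain.
\end{proposition}

\begin{proof}
Suppose not. Then some chord of $P$ meets an open disc $B$ whose closure lies in the exterior of $P$. Choose hinges as in Lemma~\ref{lem:hinges}, and put $U:=\R^2\setminus\bigcup_kK_k$. By (b) we can take $\eps$ so small that $B$ lies in the unbounded component $U_\infty$ of $U$.

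Let $\ind(z)$ be the winding number of $P$ about $z$. Let $\ind_I(z)$ be the winding number of the loop that runs along $P|_I$ and returns along the chord. We define the lifting
\[
H(z):=\int_\cI w(I)\,\ind_I(z)\,T_I(z)\;+\;\ind(z)\,\ell(z),\qquad z\in U,
\]
where $\ind_IT_I:=0$ on the chord.

{\bf Step 1: $H$ is bounded and vanishes outside the convex hull of $P$.}
Let $z\in U$. The sets $K_k$ are convex and avoid $z$. So $\ind_I(z)$ is the winding number of the closed polygon through $P(x)$, the images of the hinges in $I$, and $P(y)$.

If $I$ contains no hinge, this number is zero. If $I$ contains exactly one hinge $t_k$, the polygon is a triangle, and $|\ind_I(z)T_I(z)|\le|T_I(P(t_k))|$. This bound is integrable against $w$, because $t_k$ is balanced. The remaining arcs have length at least $\min_k|A_k|$, and for them $\ind_IT_I$ is uniformly bounded. Thus the integrand has an integrable majorant independent of $z\in U$. All winding numbers vanish outside the convex hull.

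{\bf Step 2: $H$ is locally concave on $U$.}
Consider an open disc in $U$. If the chord of $I$ misses it, then $\ind_IT_I$ is affine on the disc. Otherwise the chord crosses the disc completely, and $\ind_I$ is larger by one on the side where $T_I<0$. In that case
\begin{equation}\label{eq:crease}
\ind_IT_I=\text{affine function}+\min\{T_I,0\},
\end{equation}
which is concave. Finally, $\ind\cdot\ell$ is affine on the disc.

{\bf Step 3: $H(z)$ has a limit as $z\in U$ tends to $z_*:=P(t_k)$.}
Let $z_j\to z_*$ in $U$. Passing to a subsequence, we may assume that $\ind(z_j)=i_*$ is constant. If $t_k\notin I$, then $\ind_IT_I$ is continuous near $z_*$, by the description in Step~2. If $t_k$ is an interior point of $I$, then $\ind_I-\ind$ is the winding number of the loop formed by the chord and the complementary arc. Since that arc avoids $z_*$, the function $(\ind_I-\ind)T_I$ extends continuously to $z_*$. By dominated convergence,
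\[
\lim_{j\to\infty}H(z_j)=H_*+i_*\big(M(t_k)+\ell(z_*)\big),
\]
where $H_*$ does not depend on the sequence. The bracket vanishes, since $t_k$ is balanced.

{\bf Step 4: $H\ge0$.}
Suppose that $m:=\inf_UH<0$. Let $Z$ be the set of limits of convergent minimising sequences. By Step~1 it is compact and non-empty. Choose $z_*\in Z$ with maximal norm. We claim that there are $r>0$, a minimising sequence $z_j\to z_*$, and unit vectors $e_j$, such that the segments $[z_j-re_j,z_j+re_j]$ lie in $U$.

This is clear if $z_*\in U$. If $z_*$ lies in exactly one hull $K_k$, take any minimising sequence converging to $z_*$, and use lines through $z_j$ that miss the convex set $K_k$. By (c), the only other possibility is $z_*=P(t_k)$. Then, by Step~3, every sequence in $U$ that tends to $z_*$ is minimising. Take $z_j$ outside the half-plane from (a), and $e_j$ parallel to its boundary. In all cases $r$ is chosen so small that the other hulls are not met.

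By Step~2, $H(z_j+re_j)+H(z_j-re_j)\le2H(z_j)\to2m$. So both sequences $z_j\pm re_j$ are minimising, and $z_*\pm re\in Z$ for some unit vector $e$. This contradicts the choice of $z_*$.

{\bf Step 5: Conclusion.}
A non-negative concave function that vanishes at an interior point vanishes nearby. So by Steps~1, 2 and~4, $H\equiv0$ on $U_\infty\supset B$. On the other hand, the arcs whose chord meets $B$ form a non-empty open subset of $\cI$. None of them is mapped to a segment, so $w>0$ on this set. By \eqref{eq:crease}, each of them contributes a concave function that is not affine on $B$. As all other contributions are concave, $H$ is not affine on $B$. This is a contradiction.
\end{proof}

\subsection{Positivity}

Given $f$, we look for a planar variation of $P$ that stretches the curve exactly as much as lifting it by $f$ does, and that stretches every chord at least as much. This is an infinitesimal form of the fact that the chords of a space curve are dominated by those of a convex planar curve of the same length \cite{Sa}.

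\begin{proposition}\label{prop:positive}
Let $Q$ be a stress form. Suppose that its kernel contains the coordinate functions of an injective regular curve $P\in\cX^2$ that bounds a convex domain $\Omega$. Then $Q(f,f)\ge0$ for all $f\in\cX$.
\end{proposition}

\begin{proof}
Choose Cartesian coordinates $(X,Y)$ in which $\overline\Omega$ has a unique leftmost point $P(t_0)$ and a unique rightmost point $P(t_1)$. The tangent is vertical only at these two points. So
\[
\overline\Omega=\{X_0\le X\le X_1,\ y_-(X)\le Y\le y_+(X)\},
\]
where $y_-<y_+$ are locally of class $W^{1+s,\varrho}$ on $(X_0,X_1)$.

It suffices to treat functions $f$ that agree with an affine function of $P$ near $t_0$, and with another one near $t_1$. Indeed, such functions are dense in $\cX$. To see this, write $f'=\langle g,P'\rangle$ with $g:=f'P'/|P'|^2\in\cA^2$. Approximate $g$ by functions that are constant near $t_0$ and $t_1$, using Lemma~\ref{lem:A}(iii). Then restore the mean value zero of the derivative by a small multiple of a fixed bump function supported away from $t_0$ and $t_1$.

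Extend $f$ linearly along vertical lines. This gives
\[
F(X,Y)=a(X)+Y\,b(X),\qquad F\circ P=f .
\]
Near $X_0$ and $X_1$ the function $a$ is affine and $b$ is constant. Hence $a,b\in W^{1+s,\varrho}([X_0,X_1])$. Choose $g_1,g_2,g_3$ in the same space with
\[
g_1'=\tfrac12\big(a'^2-b'^2y_+y_-\big),\qquad
g_2'=a'b'+\tfrac12b'^2(y_++y_-),\qquad
g_3'=a'b-g_2 .
\]
They are affine near $X_0$ and $X_1$. The vector field $W:=(g_1+Yg_2,\ g_3+\frac12Yb^2)$ is of class $C^1$, and $\eta:=W\circ P\in\cX^2$. Differentiation gives
\begin{align*}
2\,\partial_XW_1&=(\partial_XF)^2+b'^2\,(y_+-Y)(Y-y_-),\\
\partial_YW_1+\partial_XW_2&=\partial_XF\,\partial_YF,\\
2\,\partial_YW_2&=(\partial_YF)^2 .
\end{align*}
So $2\langle DW\xi,\xi\rangle\ge(DF\xi)^2$ on $\overline\Omega$ for all $\xi\in\R^2$, with equality on $\partial\Omega$.

The equality means that $f'^2-2\langle P',\eta'\rangle\equiv0$. Every chord lies in $\overline\Omega$. Integrating the inequality along it with $\xi=\Delta P$, and using Jensen's inequality, we get $2\langle\Delta P,\Delta\eta\rangle\ge(\Delta f)^2$. Now \eqref{eq:S} yields
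\[
Q(f,f)=Q(f,f)-2\sum_iQ(P_i,\eta_i)=\int_\cI w\,\big(2\langle\Delta P,\Delta\eta\rangle-(\Delta f)^2\big)\ge0 .\qedhere
\]
\end{proof}

\section{Critical knots and local minimisers}\label{sec:4}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\g\in\cK$. Let $Q$ be the stress form from Lemma~\ref{lem:stress}, let $P$ be a crossing-free projection as in \eqref{eq:projection}, and put $h:=a_0\circ\g\in\ker Q$. By Lemma~\ref{lem:projective}, the coordinate functions of $P$ lie in the kernel of the stress form $Q_h$. Its weight vanishes at $I$ only if $\g(I)$ is a segment, and then $P(I)$ is a segment too. By Theorem~\ref{thm:abstract}, $Q_h$ is positive semidefinite, and hence so is $Q$.

Since $|c'|^2-|\g'|^2\equiv0$, property \eqref{eq:S} and Lemma~\ref{lem:basic} give
\[
0\le\sum_{i=1}^2Q(c_i,c_i)-\sum_{i=1}^nQ(\g_i,\g_i)=-S(\g)\le E(c)-E(\g).
\]
By Lemma~\ref{lem:basic} again, $\g$ is a round circle.
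\end{proof}

\begin{proposition}[Energy gap]\label{prop:gap}
There is $\delta=\delta(\alpha,p)>0$, independent of $n$, such that every critical knot $\g\in\cK$ with $E(\g)\le E(c)+\delta$ is a round circle.
\end{proposition}

\begin{proof}
Write the sum of the first harmonics of $\tau$ as $Bc'$ with $B\in\R^{n\times2}$. By Lemma~\ref{lem:basic}, $\|\tau-Bc'\|_{L^2}^2\le\delta/\kappa$. For $\delta\le1$, the same lemma and Morrey's inequality, applied to $\langle\tau,e\rangle$ for unit vectors $e$, bound the H\"older norm of $\tau$ independently of $n$. Hence $\|\tau-Bc'\|_\infty\to0$ as $\delta\to0$, uniformly in $n$ and $\g$. As $|\tau|\equiv1$, it follows that $B^TB\to\mathrm{Id}$. So the projection $P:=B^T\g$ satisfies $\|P'-c'\|_\infty\to0$. For small $\delta$ it is crossing-free, and Theorem~\ref{thm:main} applies.
\end{proof}

To prove Theorem~\ref{thm:high} we take the trace of the second variation over a finite-dimensional family of fields, a device due to Lawson and Simons \cite{LS}.

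\begin{proof}[Proof of Theorem~\ref{thm:high}]
After scaling and reparametrisation, $\g\in\cK$ is a local minimiser of the scale-invariant energy $\mathrm{Length}^{\alpha p-2}E$. In particular it is a critical knot. For small $V\in\R^{n\times2}$ put $\g_V:=\g+Vc$ and
\[
r_V:=|\g_V'|,\qquad L_V:=\int_{\R/\Z}r_V\dd t,\qquad D_V:=(r_V)_I,\qquad v_V:=1-\frac{|\Delta\g_V|^2}{d^2D_V^2},
\]
and define
\[
G(V):=\int_\cI d^{-\alpha p}\,\Pi_V\,\Phi(v_V),\qquad \Pi_V:=L_V^{\alpha p-2}\,D_V^{-\alpha p}\,r_V(x)\,r_V(y).
\]
The intrinsic distance on $\g_V$ is at most $d\,D_V$, and the integrand in \eqref{eq:ohara} increases with it. So $G(V)\ge L_V^{\alpha p-2}E(\g_V)$, with equality at $V=0$. Thus $G$ has a local minimum at $0$.

{\bf Step 1: $G$ is $C^2$ near $0$.}
We have $v_V=\|Z_V\|^2$ in $L^2(I,\mathrm{d}t/d)$, where
\[
Z_V:=\Big(\frac{r_V}{D_V}\Big)^{1/2}\Big(\frac{\g_V'}{r_V}-\frac{\Delta\g_V}{d\,D_V}\Big).
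\]
The last bracket is the deviation of a smooth function of $(V,\tau,c')$ from its weighted mean. So $Z_V$ and its $V$-derivatives up to order two are bounded by $C(\osc_I\tau+d)$. The map $Z\mapsto\Phi(\|Z\|^2)$ is $C^2$ on the open unit ball, and away from the unit sphere its $j$-th derivative is $O(\|Z\|^{2p-j})$ for $j\le2$. Hence the integrand of $G$ and its first two derivatives are dominated by $Cd^{-\alpha p}(\osc_I\tau+d)^{2p}$, which is integrable.

{\bf Step 2: The Laplacian of $G$.}
From now on, $\nabla$ and $\Lap$ denote the gradient and the Laplacian with respect to $V$ at $V=0$, and all constants depend only on $\alpha$ and $p$. We have $\nabla r_V=\tau\otimes c'$ and $\Lap r_V=n-1$. Therefore
\[
\nabla D_V=T:=(\tau\otimes c')_I,\qquad |T|\le1,\qquad \Lap D_V=\Lap L_V=n-1,\qquad |\nabla L_V|\le1 .
\]
The exponents in $\Pi_V$ add up to zero, so the terms containing $n$ cancel, and $|\nabla\Pi_V|+|\Lap\Pi_V|\le C$.

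Put $m:=\tau_I$ and $k:=(c')_I$, so that $|m|^2=1-v$ and $|k|^2=1-v_c$. By the Cauchy--Schwarz inequality, $R:=T-m\otimes k$ satisfies $|R|^2\le v\,v_c$. From $1-v_V=|m+Vk|^2D_V^{-2}$ we compute
\begin{align*}
\nabla v_V&=-2v\,m\otimes k+2(1-v)R,\\
\Lap v_V&=-2n(v-v_c)-2(1-v)+8\langle m\otimes k,T\rangle-6(1-v)|T|^2 .
\end{align*}
Consequently,
\[
|\nabla v_V|^2\le8v(1-v)(v+v_c),\qquad \Lap v_V\le-2n(v-v_c)+C(v+v_c).
\]
Moreover, $\Phi(v)\le v\Phi'(v)$ and $v(1-v)\Phi''(v)\le C\Phi'(v)$ on $(0,1)$. Altogether,
\begin{equation}\label{eq:Lap}
0\le\Lap G\le-2n\,S(\g)+C\int_\cI d^{-\alpha p}\,\Phi'(v)\,(v+v_c).
\end{equation}

{\bf Step 3: Conclusion.}
Distinguishing the cases $v\ge\frac32v_c$ and $v<\frac32v_c$, we find
\[
\Phi'(v)(v+v_c)\le5\,\Phi'(v)(v-v_c)+6v_c\,\Phi'(\tfrac32v_c).
\]
Since $\frac32v_c<\frac9{10}$, the last term is at most $Cd^{2p}$, and $d^{2p-\alpha p}$ is integrable. So \eqref{eq:Lap} gives $2nS(\g)\le C_1(S(\g)+1)$ with $C_1=C_1(\alpha,p)$. If $2n>C_1$, Lemma~\ref{lem:basic} yields
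\[
E(\g)-E(c)\le S(\g)\le\frac{C_1}{2n-C_1}.
\]
For large $n$, Proposition~\ref{prop:gap} applies.
\end{proof}

\section{Long-time behaviour of gradient flows}\label{sec:5}

Every $\eta\in\cB$ with $\langle\tau,\eta'\rangle\equiv0$ satisfies $\eta'=\omega\tau$ for a skew-symmetric matrix field $\omega$ with entries in $\cA$, namely $\omega=\eta'\otimes\tau-\tau\otimes\eta'$. For $\g\in\cK$ and any such field $\omega$ we put
\[
\cM_\g(\omega):=-2\int_\cI w_\g\Big\langle\Delta\g,\int_I\omega\tau\dd t\Big\rangle
=-2\int_\cI w_\g\Big\langle\Delta\g,\int_I(\omega-\omega_I)(\tau-\tau_I)\dd t\Big\rangle .
\]
The two integrands agree because $\Delta\g=d\,\tau_I$ and $\omega_I$ is skew-symmetric. By \eqref{eq:W}, $|\cM_\g(\omega)|\le C\|\omega\|_\cA$. By \eqref{eq:firstvar}, $DE[\g]\eta=\cM_\g(\omega)$ whenever $\eta'=\omega\tau$. The map $\omega\mapsto\int\omega\tau\dd t$ is onto $\R^n$, as one sees from the fields $a\otimes\tau-\tau\otimes a$, $a\in\R^n$. Hence $\g$ is a critical knot as soon as $\cM_\g(\omega)=0$ for all $\omega$ with $\int\omega\tau\dd t=0$ in some dense linear space of fields.

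\begin{lemma}\label{lem:compact}
For each $E_0<\infty$, the curves $\g\in\cK$ with $E(\g)\le E_0$ and a given barycentre form a compact subset of $C^1$. On this set $E$ is lower semicontinuous, and the constant in \eqref{eq:wbound} is uniform. If $\g_j\to\g$ in this set and $\omega_j\to\omega$ in $C^1$, then $\cM_{\g_j}(\omega_j)\to\cM_\g(\omega)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic} the set is bounded in $\cB$. Its curves are uniformly bi-Lipschitz, by \cite[Theorem~2.3]{OH92} in the form given in \cite[Section~4]{MSM}. The compact embedding $\cB\subset C^1$ and Fatou's lemma give the first two assertions.

The integrands of $\cM_{\g_j}(\omega_j)$ converge boundedly on $\{d\ge r\}$ for each $r>0$. By \eqref{eq:wbound} they are at most $Cd^{1-\alpha p}(\osc_I\g_j')^{2p-1}$. By H\"older's inequality and Lemma~\ref{lem:A}(ii), their integrals over $\{d<r\}$ are at most $Cr^{(2p+1-\alpha p)/2p}$, uniformly in $j$.
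\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flows}]
(i)\, By \cite[Theorem~1.1]{Bl18}, for $\alpha\in(2,3)$ and a smooth injective regular initial curve the flow has a unique global smooth solution. After reparametrisation it converges smoothly to a critical point of $E+\lambda\,\mathrm{Length}$. By uniqueness and reflection symmetry, the solution stays in the plane of the initial curve. The limit is a round circle by Theorem~\ref{thm:main}.

(ii)\, We first rewrite the equation. Let $\g\in\cK$ with $E(\g)\le E_0$, and let $V\in L^2$. The condition
\begin{equation}\label{eq:weak1}
\int\langle V,\eta\rangle\dd x+DE[\g]\eta=0\quad\text{for all $\eta\in\cB$ with $\langle\tau,\eta'\rangle\equiv0$}
\end{equation}
holds if and only if $V$ has a periodic primitive $Y$ with
\begin{equation}\label{eq:weak2}
\cM_\g(\omega)=\int\langle Y,\omega\tau\rangle\dd x\quad\text{for all }\omega .
\end{equation}
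Indeed, \eqref{eq:weak2} implies \eqref{eq:weak1} by integration by parts. Conversely, testing \eqref{eq:weak1} with constants shows that $V$ has mean zero. Let $Y_0$ be its primitive with mean zero. Then $\cM_\g(\omega)-\int\langle Y_0,\omega\tau\rangle$ vanishes whenever $\int\omega\tau=0$. So it equals $\langle a,\int\omega\tau\rangle$ for some $a\in\R^n$, and we put $Y:=Y_0+a$.

By Lemma~\ref{lem:compact}, the matrices $\int(\mathrm{Id}-\tau\otimes\tau)$ are uniformly positive definite. Testing \eqref{eq:weak2} with $a\otimes\tau-\tau\otimes a$ therefore gives
\begin{equation}\label{eq:Y}
\|Y\|_{W^{1,2}}\le C(E_0)\,(1+\|V\|_{L^2}).
\end{equation}

{\bf Existence.}
We use minimising movements \cite{AGS}. For a step size $h>0$ put $u_0:=\g_0$, and let $u_j$ minimise $E(\g)+\frac1{2h}\|\g-u_{j-1}\|_{L^2}^2$ over $\cK$. Minimisers exist by Lemma~\ref{lem:compact}. With $V_j:=(u_j-u_{j-1})/h$ we have
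\[
E(u_j)+\frac h2\sum_{i\le j}\|V_i\|_{L^2}^2\le E(\g_0).
\]
The right inverse in the proof of Lemma~\ref{lem:stress} shows that $\cK$ is a submanifold of $\cB$ with tangent spaces $\{\eta:\langle\tau,\eta'\rangle\equiv0\}$. So $(u_j,V_j)$ satisfies \eqref{eq:weak1}, and hence \eqref{eq:weak2} with some $Y_j$ obeying \eqref{eq:Y}. In particular the barycentre does not move.

Let $u^h,V^h,Y^h$ be the piecewise constant interpolants. Then $\|u^h(t)-u^h(t')\|_{L^2}\le C(|t-t'|+h)^{1/2}$. By the Arzel\`a--Ascoli theorem and Lemma~\ref{lem:compact}, along a sequence $h\to0$ we have $u^h(t)\to u(t)\in\cK$ in $C^1$ for every $t$, with $E(u(t))\le E(\g_0)$. Along a further subsequence, $V^h\rightharpoonup\partial_tu$ in $L^2((0,\infty),L^2)$ and $Y^h\rightharpoonup Y$ in $L^2_{\mathrm{loc}}([0,\infty),W^{1,2})$.

Fix a smooth $\omega$, multiply \eqref{eq:weak2} by a test function of $t$, and integrate in time. Lemma~\ref{lem:compact} and dominated convergence allow us to pass to the limit. Using a countable dense set of fields $\omega$, we obtain \eqref{eq:weak2} for $u(t)$ and $Y(t)$ at almost every $t$. So $u$ is a weak solution.

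{\bf Limit points.}
Let $u$ be any weak solution. Its barycentre is constant, so by Lemma~\ref{lem:compact} it is precompact and continuous in $C^1$. Suppose that $u(t_j)\to\g$ with $t_j\to\infty$. Since $\partial_tu$ is square integrable, there are $t_j'\in[t_j,t_j+1]$ at which \eqref{eq:flow} holds and such that
\[
\|\partial_tu(t_j')\|_{L^2}\to0,\qquad \|u(t_j')-u(t_j)\|_{L^2}\to0 .
\]
Then $u(t_j')\to\g$ in $C^1$. By \eqref{eq:Y}, a subsequence of the corresponding primitives converges to a constant $a$. Lemma~\ref{lem:compact} gives $\cM_\g(\omega)=\langle a,\int\omega\tau\rangle$ for all smooth $\omega$. So $\g$ is a critical knot.

If $n=2$, every limit point is a round circle by Theorem~\ref{thm:main}. All these circles have the same length, centre and orientation. They therefore differ only by a shift of the parameter.

(iii)\, We recall the setting of \cite{MSM}. For parameters $\eps>0$ and $\kappa,\theta\in(1,\infty)$, the flow is a curve $u\in C^1([0,\infty),\cC)$ in $\cC:=W^{1+s+\eps,\varrho}(\R/\Z,\R^n)$. It is driven by
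\[
\phi(\g):=E(\g)+\big\|\log|\g'|\big\|_\cA^\kappa .
\]
With $\frac1\theta+\frac1\beta=1$ and $g(t):=\|D\phi[u(t)]\|_{\cC^*}$, it satisfies
\[
-\frac{\mathrm d}{\mathrm dt}\phi(u(t))=\|\partial_tu(t)\|_\cC^\theta=g(t)^\beta ;
\]
see \cite[Corollary~1.2]{MSM} and its proof. Thus $\int_0^\infty g^\beta\dd t<\infty$. It follows that $\liminf_{t\to\infty}t^{1/\beta}g(t)=0$, and by H\"older's inequality that $\|u(t)\|_\cC\le C(1+t^{1/\beta})$. So there are $t_j\to\infty$ such that $\g_j:=u(t_j)$ satisfies
\begin{equation}\label{eq:product}
g(t_j)\,\|\g_j\|_\cC\to0 .
\end{equation}

Write $\g_j=L_j\,\Gamma_j\circ\sigma_j+b_j$. Here $L_j$ is the length, $\sigma_j$ is the normalised arc length function, $b_j\in\R^n$, and $\Gamma_j\in\cK$ has barycentre zero. The bound on $\phi$ bounds $\log L_j$, $\|\log\sigma_j'\|_\cA$ and $E(\Gamma_j)$. Along a subsequence, $L_j\to L>0$, $\sigma_j\to\sigma$ in $C^1$ with a diffeomorphism $\sigma$ satisfying $\sigma'\in\cA$, and $\Gamma_j\to\Gamma\in\cK$ in $C^1$. Hence $\g_j-b_j\to\g:=L\,\Gamma\circ\sigma$ in $C^1$.

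Let $\omega$ be smooth and skew-symmetric with $\int\omega\g'=0$. Fix smooth skew-symmetric fields $\omega^1,\dots,\omega^n$ for which the vectors $\int\omega^i\g'$ form a basis of $\R^n$. There are coefficients $a_{ji}\to0$ such that $\omega_j:=\omega+\sum_ia_{ji}\omega^i$ satisfies $\int\omega_j\g_j'=0$. Let $\eta_j$ be the primitive of $\omega_j\g_j'$ with mean zero. Then $\|\eta_j\|_\cC\le C\|\g_j\|_\cC$, and the first variation of $\log|\g_j'|$ in the direction $\eta_j$ vanishes. By \eqref{eq:product},
\[
L_j^{2-\alpha p}\,\cM_{\Gamma_j}(\omega_j\circ\sigma_j^{-1})=DE[\g_j]\eta_j=D\phi[\g_j]\eta_j\to0 .
\]
Lemma~\ref{lem:compact} gives $\cM_\Gamma(\omega\circ\sigma^{-1})=0$. The fields $\omega\circ\sigma^{-1}$ with smooth $\omega$ are dense, so $\Gamma$ and $\g$ are critical knots. If $n=2$, they are round circles by Theorem~\ref{thm:main}.
\end{proof}

\appendix
\section{Facts about Sobolev--Slobodecki\u{\i} functions}

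\begin{lemma}\label{lem:A}
Let $s\in(0,1)$ and $s\varrho>1$.
\begin{enumerate}
\item[\rm(i)] $W^{s,\varrho}$ is a Banach algebra that embeds into $C^{0,s-1/\varrho}$. It is preserved by composition with smooth functions from the left, and with $C^1$-diffeomorphisms from the right. Consequently $W^{1+s,\varrho}$ is an algebra that is preserved by composition with diffeomorphisms of class $W^{1+s,\varrho}$ and with their inverses.
\item[\rm(ii)] $\int_\cI d^{-1-s\varrho}(\osc_Ig)^\varrho\le C\|g\|_{W^{s,\varrho}}^\varrho$.
\item[\rm(iii)] Smooth functions that are constant near each point of a given finite set are dense in $W^{s,\varrho}(\R/\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The embedding in (i) is Morrey's inequality. The other statements in (i) follow from the definition of the Gagliardo seminorm and the chain rule; compare \cite[Appendix~A]{MSM}.

For (ii), choose $s'\in(1/\varrho,s)$. Morrey's inequality on $I$ gives
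\[
(\osc_Ig)^\varrho\le Cd^{s'\varrho-1}\iint_{I^2}\frac{|g(a)-g(b)|^\varrho}{|a-b|^{1+s'\varrho}}\dd a\dd b .
\]
Multiply by $d^{-1-s\varrho}$, integrate over $\cI$, and use
\[
\int_{\{I\in\cI:\,a,b\in I\}}d^{(s'-s)\varrho-2}\le C|a-b|^{(s'-s)\varrho}.
\]

For (iii), recall that smooth functions are dense. Let $g$ be smooth, and let $\chi_r$ be a cut-off function at scale $r$ around $t_0$. Then $\chi_r\cdot(g-g(t_0))$ has norm $O(r^{1-s+1/\varrho})$. Subtracting it makes $g$ constant near $t_0$.
\end{proof}

\end{document}
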